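# Attractors of iterated function systems in Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkins, Barnsley, Vince and Wilson proved that an affine iterated function system on ℝ^m has an attractor exactly when it is hyperbolic. We extend their characterization to every homogeneous space of every Lie group with finitely many components. We then describe the attractors of an arbitrary continuous action of such a group, with no contraction hypothesis: all fibres of the attractor are translates of one compact set, and the system is hyperbolic on the manifold of these translates. In particular, "global attractor ⇔ hyperbolic" holds for every transitive action of such a group on ℝ^m.

## 1. Introduction

### Definitions

An *IFS* is a finite nonempty set F of continuous self-maps of a locally compact metric space. Put F(C) = ⋃_{f∈F} f(C) and Ω = F^ℕ, and write σ|n = σ₁∘⋯∘σₙ for σ∈Ω. For sets Cₙ and a point x, "Cₙ → x" means that each neighbourhood of x contains Cₙ for large n.

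- An *attractor* is a nonempty compact set A = F(A) with an open neighbourhood B such that Fⁿ(C) → A in the Hausdorff metric for every nonempty compact C ⊂ B. It is *global* if B can be the whole space.
- The *fibres* of A are the sets A_σ = ⋂ₙ σ|n(A). Their union is A.
- A *trapping set* is a nonempty compact K with F(K) ⊂ int K.
- F is *point-fibred* on an open set O ⊃ F(O) if, for each σ, the maps σ|n converge locally uniformly on O to a constant π(σ)∈O, and π is continuous. For affine maps, pointwise convergence is automatically locally uniform.
- On a manifold, F is *hyperbolic* on a trapping set K if all f∈F are contractions for some metric on K that is Lipschitz equivalent to a Riemannian distance ρ. (Truncate ρ at 1 if the manifold is disconnected.)

Throughout, **G is a Lie group with finitely many components**. Its identity component is G°, its Lie algebra is 𝔤, and Z is the centre of G°.

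A compact subset K of a homogeneous space of G is *shrinkable* if gₙK → x for some gₙ∈G and some point x.

### Previous results

The main theorem of [1] says that the following are equivalent for an affine IFS on ℝ^m: hyperbolicity, being point-fibred, having an attractor, having a convex trapping set, and being non-antipodal. Barnsley and Vince [3] treated compact affine families and the joint spectral radius.

Nonlinear analogues were proved one geometry at a time. Barnsley and Vince [4] treated real projective IFSs whose attractor avoids a hyperplane. Vince [12] treated Möbius IFSs whose attractor is not the whole Riemann sphere. Non-contractive projective IFSs can have attractors [4, Example 3].

For projective spaces and flag manifolds there is also a theory of cocycles, due to Selgrade [11], Braga Barros and San Martin [8], and Bochi and Gourmelon [5]. In particular, [5] characterizes strictly invariant multicones in Grassmannians and identifies the associated projective fibres as subspaces.

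For general continuous maps the equivalences fail. Topologically contracting systems can be remetrized to weak contractions [2], but not always to contractions [9, 2]. Highly non-contractive IFSs on Euclidean space can have attractors [10].

### New results

**Theorem 1.** Let X be a homogeneous space of G and let X₀ ⊂ X be open. Let F be an IFS on X₀ whose maps are locally uniform limits of elements of G. The following are equivalent.

1. F is hyperbolic on some trapping set.
2. F is point-fibred on some nonempty open set.
3. F has an attractor with a shrinkable neighbourhood.
4. F has a shrinkable trapping set.

Moreover, F is hyperbolic on every shrinkable trapping set.

This contains the equivalence of the first four conditions of [1], singular maps included. Indeed, for the affine group every compact set is shrinkable, and every affine map is a limit of invertible ones. Hyperbolicity on a set with interior gives ‖L_w‖ ≤ Cλ^{|w|}, with 0<λ<1, for the linear parts of words w. All maps then contract the norm sup_w λ^{−|w|}‖L_w v‖ on ℝ^m, and large balls of this norm are convex trapping sets.

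A compact subset of projective space that avoids a hyperplane is shrinkable, and so is a proper compact subset of a Möbius sphere. Thus Theorem 1 also contains the contractivity theorems of [4] and [12].

Our main result drops both shrinkability and transitivity. The space need not be a manifold.

**Theorem 2.** Let G act continuously on a locally compact metric space X, and let an IFS F ⊂ G have an attractor A. Then there is a nonempty compact set M ⊂ X with the following properties. Let Q = {g : gM = M}, and regard Y = {gM : g∈G} as the manifold G/Q.

1. The IFS induced by F on Y is hyperbolic on a trapping set.
2. Its coding map π: Ω → Y satisfies π(σ) = A_σ for every σ. In particular, all fibres are translates of M.
3. Every Q-orbit in M is dense in M.

**Corollary 3.** Let F ⊂ G be an IFS.

- **(a)** In Theorem 2, suppose that one fibre is a single point. Then A lies in one G-orbit, and F is hyperbolic on a trapping neighbourhood of A in that orbit.
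- **(b)** Let X be a homogeneous space of G homeomorphic to ℝ^m. Then F has a global attractor if and only if every compact set lies in a trapping set on which F is hyperbolic.
- **(c)** The fibres of an attractor A of a real or complex projective IFS are projective subspaces of one dimension. The IFS is hyperbolic on a trapping neighbourhood of A if and only if A contains no projective line.

The flag-manifold cases, including (c), are within reach of the methods of [5, 8, 11]. What is new, to my knowledge, is that no assumption is made on the geometry: Theorem 1 holds for all homogeneous spaces, and Theorem 2 for all actions, with consequences (a) and (b).

Two statements of [1] remain: the non-antipodal criterion, and the theorem that an affine IFS with a coding map is hyperbolic on the affine hull of its image. Neither survives even on the projective line.

**Theorem 4.** There are seven real Möbius self-maps of [0,3], all non-antipodal, which have a coding map onto [0,3] but are not all contractions for any metric inducing the usual topology.

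**Borrowed ideas.** Thickening a system to a semigroup with interior is used in [8]. Passing to the hyperspace at a continuity point is a classical device of topological dynamics, used by Veech. Our use of avoided hyperplanes is related to the Hilbert metric and to [13]. The use of limit retractions comes from holomorphic iteration theory.

## 2. Preliminaries

We use two standard facts.

**(A)** If 𝔥 is a linear Lie algebra with algebraic hull 𝔥̄, then [𝔥̄,𝔥̄] = [𝔥,𝔥], and this Lie algebra is algebraic (Chevalley; see [7, §7]).

**(B)** A nonempty semialgebraic set S has finitely many components, each semialgebraic, and dim(S̄∖S) < dim S [6, Chapter 2]. Hence a semialgebraic orbit of a Lie group is locally closed at some point, and so at every point. It is therefore an embedded copy of the quotient by the stabilizer.

**Lemma 5.** An attractor has arbitrarily small trapping neighbourhoods. If it is global, every compact set lies in a trapping set.

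*Proof.* Let C ⊂ B be a compact neighbourhood of A, and let O be an open set containing all Fʲ(C), j ≥ 0. Choose n ≥ 1 with Fⁿ(C) ⊂ int C. Put C₀ = C. For 1 ≤ j ≤ n, choose a compact neighbourhood C_j of F(C_{j−1}) so small that Fⁱ(C_j) ⊂ O for 0 ≤ i ≤ n−j and F^{n−j}(C_j) ⊂ int C. Then K = ⋃_{j<n} C_j is a trapping set with C ⊂ K ⊂ O.

For a global attractor, take C large and O the whole space. For a prescribed open O ⊃ A, any small enough C will do: attraction handles large j, and continuity handles the finitely many other j. ∎

**Lemma 6.** If G acts linearly on a real vector space V of finite positive dimension, it has a compact orbit in ℙ(V).

*Proof.* A G-orbit is a finite union of translates of a G°-orbit. So we may assume that G is connected and, passing to a subspace, that V is irreducible. The image of 𝔤 is then reductive, say 𝔰⊕𝔷.

By Schur's lemma, 𝔷 and the scalars generate a field ℝ or ℂ. So exp 𝔷 acts on ℙ(V) trivially or as a circle. The linear semisimple group with Lie algebra 𝔰 has an Iwasawa decomposition K₁A₁N₁ with K₁ compact, and A₁N₁ fixes a highest weight line. The G-orbit of that line is compact. ∎

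## 3. Linearizing an orbit that can be shrunk

Let G act continuously on a metric space 𝒳. Let o∈𝒳 have stabilizer Q, with Lie algebra 𝔮 of dimension d. Give Y = Go the manifold structure of G/Q. Its topology may be finer than the one induced by 𝒳.

Sending a point to the Lie algebra of its stabilizer defines an equivariant analytic map

ι: Y → Gr_d(𝔤) ⊂ ℙ(Λ^d 𝔤).

Let N be the normalizer of 𝔮 in G, and let V ⊂ Λ^d 𝔤 be the span of the lines in ι(G°o). A linear map is *proximal* if it has an algebraically simple eigenvalue whose modulus exceeds that of all the others.

**Proposition 7.** Suppose that gₙU → o in 𝒳 for some gₙ∈G and some nonempty open subset U of the manifold Y. Then:

- **(a)** Some s∈G° is proximal on V, with attracting line in ι(G°o).
- **(b)** If y_k∈Y and y_k → o in 𝒳, then y_k = b_kν_k o with b_k → e in G and ν_k∈N.
- **(c)** N° = Q°, so ι is an immersion. Also ZQ° has finite index in N.

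*Proof.* First, ι is continuous for the topology induced by 𝒳. Indeed, if y_k → y in 𝒳, any limit of the subalgebras ι(y_k) lies in ι(y) and has the same dimension.

*Step 1: a limit of rank one.* Passing to a subsequence, and translating and shrinking U, we may assume that gₙ∈G° and that U lies in one component Y₁ of Y. Let V₁ be the span of ι(Y₁). By analyticity, the image of any nonempty open subset of Y₁ spans V₁.

Normalize gₙ|V₁ to have norm one, and pass to a limit T ≠ 0. For y in the nonempty open subset of U where Tι(y) ≠ 0, we have Tι(y) = lim ι(gₙy) = 𝔮. Hence T = v⊗ℓ, where [v] = 𝔮 and ℓ is a nonzero functional. In particular v∈V₁, so V ⊂ V₁. The two spaces are G-translates of each other, so V = V₁.

Choose a∈G° with ℓ(av) ≠ 0. For large n, the element s = agₙ is proximal on V. Its attracting line y is close to a𝔮, and sʲ(a𝔮) → y as j → ∞.

*Step 2: the orbit of 𝔮 is semialgebraic.* Let Ḡ be the real Zariski closure of Ad G°, with Lie algebra 𝔤̄, and put Ȳ = Ḡ𝔮 ⊂ ℙ(V). By (B), Ȳ is a submanifold that is open in its closure. So y∈Ȳ if n is large.

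Let G′ be the commutator subgroup of G° and put L = Ad G′. By (A), L is a connected semialgebraic normal subgroup of Ḡ, with Lie algebra 𝔩 = [𝔤̄,𝔤̄].

The element s acts trivially on 𝔤̄/𝔩, and hence on its quotient T_yȲ/(𝔩·y). But s has spectral radius less than one on T_yℙ(V). Therefore 𝔩·y = T_yȲ, and Ly is open in Ȳ. By normality all L-orbits in Ȳ are open, so they are the components of Ȳ. Consequently

G°𝔮 = L𝔮,

and this set is closed in Ȳ. It therefore contains y, which proves (a).

The orbit G𝔮 is a finite union of translates of L𝔮, so it is semialgebraic. By (B), G/N → G𝔮 is a homeomorphism. Together with the continuity of ι, this proves (b).

*Step 3: ZN° has finite index in N.* Let 𝔫 be the Lie algebra of N. Since G′ is transitive on G°𝔮, we have 𝔤 = [𝔤,𝔤]+𝔫. Thus G° = G′N° and N∩G° = (N∩G′)N°.

The group Ad(N∩G′) is the stabilizer of 𝔮 in L. It has finitely many components by (B), and its identity component lies in Ad N°. So Ad N° has finite index in Ad(N∩G°). The kernel of Ad on G° is Z, and the claim follows.

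*Step 4: 𝔫 = 𝔮.* Suppose not. An element of a connected Lie group of positive dimension has eigenvalue 1 in the adjoint representation, because det(Ad−1) is analytic and vanishes near the identity. By Step 3, a power of any ν∈N acts on 𝔫/𝔮 as an element of N°/Q° does. So, for a fixed norm on 𝔫/𝔮, every Ad ν has operator norm at least 1.

Multiplying gₙ on the right by a fixed element, we obtain gₙWo → o for a neighbourhood W of e. By (b), gₙ = bₙνₙ with bₙ → e and νₙ∈N. Hence νₙWo → o.

The group N/Q° acts continuously on the fixed set of Q° in 𝒳, and o has discrete stabilizer. Choose δ>0 such that exp(η)o ∈ Wo∖{o} for all η∈𝔫/𝔮 with 0<|η|≤δ. Choose ηₙ with |ηₙ| ≤ δ such that ζₙ = Ad(νₙ)ηₙ has norm δ. We may assume ζₙ → ζ. Then

exp(ζ)o = lim exp(ζₙ)νₙo = lim νₙexp(ηₙ)o = o,

a contradiction. With Step 3, this proves (c). ∎

## 4. A contraction theorem, and the proof of Theorem 1

**Proposition 8.** Let K be a shrinkable compact set in a homogeneous space X of G. Let K₀ be a nonempty compact subset of U = int K, and put S = {g∈G : gK ⊂ K₀}. Then there are λ<1 and a metric on K₀, Lipschitz equivalent to ρ, for which every g∈S is a λ-contraction.

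*Proof.* We may assume S ≠ ∅. By transitivity we may also assume gₙK → o∈U. The set K lies in one component of X. Replacing G by the stabilizer of that component, we may assume that X is connected.

Proposition 7, with 𝒳 = X, gives an equivariant analytic immersion ι: X → ℙ(V). The image of every nonempty open set spans V. Since ι embeds a neighbourhood of o, by equivariance it embeds a neighbourhood of K. Write x̂ for a unit vector in the line ι(x).

*Step 1: a family of hyperplanes.* Let 𝒪 ⊂ ℙ(V*) be a compact G-orbit (Lemma 6). We write m∈𝒪 for a functional whose class is in 𝒪, and say that m vanishes at x if m(x̂) = 0. By transitivity, at each point of X some m∈𝒪 does not vanish. We need two more properties.

**(P1)** *The set of m∈𝒪 with no zero in U is closed.*

Suppose m_k → m in 𝒪 and m vanishes at x∈U. Since 𝒪 is a compact orbit, m_k is proportional to m∘b_k with b_k → e. So m_k vanishes at b_k⁻¹x, which lies in U for large k.

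**(P2)** *For each m∈𝒪 there is a subspace 𝔲 ⊂ 𝔤 such that every η∈𝔲 is nilpotent on V and satisfies m∘η = 0, and 𝔲·x = T_xX for a dense set of x.*

Take s from Proposition 7(a), with dominant eigenvalue μ. Then μ⁻ʲsʲ → v⊗ℓ, where ℓ∘s = μℓ and [v] = ι(x₀) for some x₀∈X. If m′∈𝒪 does not vanish at x₀, then [m′∘sʲ] → [ℓ]. Hence ℓ∈𝒪, and by translation it suffices to treat m = ℓ.

Put 𝔲 = {η : Ad(s)ʲη → 0}. Each η∈𝔲 is nilpotent on V, since it has conjugates tending to 0. For w∈V,

ℓ(ηw) = ℓ((Ad(s)ʲη) μ⁻ʲsʲw) → 0,

so ℓ∘η = 0. The map 𝔤 → T_{[v]}ℙ(V) is s-equivariant, and s has spectral radius less than one on the target. So 𝔲 and 𝔤 have the same image. As ι is an immersion, 𝔲·x₀ = T_{x₀}X. By analyticity the same holds at a dense set of points.

*Step 2: compactness.* Choose a member of 𝒪 that does not vanish at o, and compose it with gₙ for a large n. This gives m₀∈𝒪 with no zero on K. So there is C such that

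‖w‖ ≤ C|m₀(w)| whenever [w]∈ι(K).  (1)

For g∈S, let T_g be a scalar multiple of g|V with ‖m₀∘T_g‖ = 1. By (1), ‖T_g x̂‖ ≤ C for x∈K. These x̂ span V, so the T_g are uniformly bounded.

Each m₀∘T_g belongs to 𝒪 and has no zero in U. By (P1), the same is true of m₀∘T for every limit T of the T_g. In particular Tx̂ ≠ 0 on U. So if T_g → T, the maps g converge in C¹ on compact subsets of U to the analytic map

φ: U → K₀, ι(φ(x)) = [Tx̂].  (2)

Thus the closure Σ of {g|U : g∈S} in the local C¹ topology is compact, and all its members have the form (2). It is a topological semigroup under composition.

*Step 3: every idempotent φ∈Σ is constant.* The image of φ equals its fixed set, which is a closed subset of K₀. So R = ι(φ(U)) is a compact subset of ℙ(V) that is locally defined by analytic equations.

Take T as in (2), put m = m₀∘T, and take 𝔲 from (P2). For x∈U and η∈𝔲, consider

γ(t) = T exp(tη)x̂, t∈ℝ.

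This is a polynomial curve in V, and m₀(γ(t)) = m(x̂) is a nonzero constant. We have [γ(t)]∈R for small t, and hence for all t by analytic continuation. By (1), γ is bounded, so it is constant. Thus Dφ_x(η·x) = 0.

By (P2), Dφ vanishes on a dense subset of U, so φ is locally constant. Since images of open sets span V, T has rank one. Since ι is injective on K, φ is constant.

*Step 4: long products are nearly constant.* The compact sets Σⁿ decrease. Let Σ^∞ be their intersection. Compactness gives Σ^∞ ⊂ ΣΣ^∞. So for φ∈Σ^∞ there are a_i, bₙ∈Σ with φ = a₁⋯aₙbₙ for all n.

Choose n_k such that a₁⋯a_{n_k} → p and b_{n_k} → b. Then φ = pb. Any limit point c of the products a_{n_k+1}⋯a_{n_{k+1}} satisfies pc = p. So {c∈Σ : pc = p} is a nonempty compact semigroup, and it contains an idempotent ε. By Step 3, φ = pεb is constant.

It follows that the Lipschitz constants on K₀ of members of Σⁿ tend to 0 uniformly. Indeed, any sequence φₙ∈Σⁿ has a subsequence converging locally in C¹ to a constant. Nearby points of K₀ are joined by minimizing geodesics in a fixed compact subset of U, where the derivatives tend to 0. For the other pairs, use diam φₙ(K₀) → 0. In the same way, the Lipschitz constants on K₀ are bounded over Σ.

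*Step 5: the metric.* On K₀ put ρ₀ = ρ and ρ_j(x,y) = sup_{g∈Sʲ} ρ(gx,gy). Choose n with ρₙ ≤ ρ/2, and set

d = ∑_{j=0}^{n−1} 2^{j/n}ρ_j.

This metric is Lipschitz equivalent to ρ. For g∈S we have ρ_j(gx,gy) ≤ ρ_{j+1}(x,y). Hence d(gx,gy) ≤ 2^{−1/n}d(x,y). ∎

### Proof of Theorem 1

**(1)⇒(2).** The contraction principle shows that F is point-fibred on the interior of the trapping set.

**(2)⇒(3).** Let F be point-fibred on O. Then A = π(Ω) is compact and F(A) = A. Let C ⊂ O be a compact neighbourhood of A.

Every σ has a nonempty prefix that maps C into C. By compactness of Ω, there is r such that every word of length at least r has such a prefix. Choose a neighbourhood C′ of A with Fʲ(C′) ⊂ C for 0 ≤ j < r. Removing prefixes repeatedly shows that every word maps C′ into C. So the closure K of ⋃_{j≥0} Fʲ(C′) is a compact neighbourhood of A with F(K) ⊂ K.

The continuous functions σ ↦ diam σ|n(K) decrease to 0. The convergence is uniform by Dini's theorem. Since π(σ)∈σ|n(K), the set A is an attractor, with B = int K. Each σ|n is a uniform limit on K of elements of G, so K is shrinkable.

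**(3)⇒(4).** Apply Lemma 5.

**(4)⇒(1), and the last assertion.** Let K₀ be a shrinkable trapping set. By transitivity, gK₀ ⊂ int K₀ for some g∈G. So g⁻¹K₀ is a shrinkable neighbourhood of K₀. Choose a compact neighbourhood K ⊂ X₀∩g⁻¹K₀ of K₀ with F(K) ⊂ int K₀.

Each f∈F is a uniform limit on K of elements of the semigroup S of Proposition 8. The contraction inequality passes to the limit. ∎

## 5. Proof of Theorem 2

Let 𝒳 be the space of nonempty compact subsets of X, with the Hausdorff metric. The group G acts continuously on 𝒳.

*Step 1: the choice of M.* By Lemma 5 there is a trapping set K ⊂ B. Choose a compact neighbourhood W of e in G such that E = WF satisfies EK ⊂ K. For ω∈E^ℕ put

K_ω = ⋂ₙ ω₁⋯ωₙK.

The map ω ↦ K_ω, from the compact metrizable space E^ℕ to 𝒳, is the pointwise limit of the continuous maps ω ↦ ω₁⋯ωₙK. By Baire's theorem it has a point of continuity τ. Put

M = K_τ, gₙ = τ₁⋯τₙ, Y = {gM : g∈G}, D = Y ∩ {K_ω : ω∈E^ℕ}.

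We have hK_ω = K_{hω} for h∈E, where hω denotes concatenation. So ED ⊂ D, and continuity at τ gives

gₙD → M in 𝒳.  (3)

Fix f∈F. The set D contains WfM, so it has nonempty interior in the manifold Y. Thus Proposition 7 applies with o = M. Passing to a subsequence, we may assume that all gₙ lie in one coset of G°.

*Step 2: D meets each Z-orbit at most once.* Suppose that y and zy lie in D, with z∈Z. The element z′ = gₙzgₙ⁻¹∈Z does not depend on n. By (3), both gₙy and z′gₙy = gₙzy tend to M. Hence z′∈Z∩Q.

The points gₙy lie in one G°-orbit, so they have a common stabilizer Z₁ in Z. By (3), Z₁ ⊂ Z∩Q. Also Z₁ = c(Z∩Q)c⁻¹ for some c∈G, and conjugation by c has finite order on Z. Therefore Z₁ = Z∩Q. So z′ fixes gₙy, which means that zy = y.

*Step 3: (3) holds in the manifold Y.* Let y_k∈D tend to M in 𝒳. By Proposition 7(b), y_k = b_kν_kM with b_k → e and ν_k∈N. For large k,

fν_kM = (f b_k⁻¹f⁻¹) f y_k ∈ ED ⊂ D.

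By Proposition 7(c), the set {fνM : ν∈N} is a finite union of Z-orbits. By Step 2, the sequence ν_kM therefore takes only finitely many values. But ν_kM = b_k⁻¹y_k → M in 𝒳, so ν_kM = M for large k. Hence y_k = b_kM → M in Y.

*Step 4: hyperbolicity.* By Step 3, gₙD → M in Y. So the closure D̄ of D in Y is compact and shrinkable. Since WF·D̄ ⊂ D̄, it is a trapping set. By Theorem 1, F is hyperbolic on D̄. This proves (1). It also gives a continuous coding map π: Ω → D̄, whose values are subsets of K.

*Step 5: the fibres.* Let θ: Ω → 𝒳 be any continuous map with θ(σ) ⊂ K and θ(hσ) = hθ(σ) for h∈F. The set A₁ = ⋃_σ θ(σ) is compact, lies in B, and satisfies F(A₁) = A₁. Hence A₁ = A. By continuity of θ,

σ|n(A) = ⋃_{ω∈Ω} θ(σ₁…σₙω) → θ(σ)

in the Hausdorff metric. Therefore θ(σ) = A_σ. Taking θ = π proves (2).

Finally, let M₁ ⊂ M be nonempty, closed and Q-invariant. The map gM ↦ gM₁ from Y to 𝒳 is well defined, continuous and equivariant. Its composition with π is another admissible θ, so it equals π. Hence M₁ = M, which proves (3). ∎

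The hypothesis on components cannot be dropped. Give the group generated by x/2 and (x+1)/2 the discrete topology. These two maps have an attractor in ℝ with uncountably many fibres, while every orbit of the group is countable.

## 6. Proof of Corollary 3

**(a)** All fibres are translates of M, so M is a single point and Y is its orbit in X. By Theorem 2, A = π(Ω) lies in the interior of a trapping set in Y on which F is hyperbolic.

For (b) and (c), fix f∈F. Replacing M by a translate, we may assume M = ⋂ₙ fⁿ(A). This replaces Q and N by conjugates, so Proposition 7(c) still holds.

**(b)** The "if" direction is the contraction principle in the Hausdorff metric. For the converse, let A be a global attractor. We show that M is a point.

*M is acyclic.* Choose a closed ball Δ ⊂ X ≅ ℝ^m with A in its interior. Choose a power h of f with h∈G° and hΔ ⊂ Δ. A compact set C with hC = C lies in A, and hence in M. So M is the largest such set, and M = ⋂ₙ hⁿΔ. By continuity of Čech cohomology, M has the cohomology of a point.

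*X injects into a Grassmannian.* Write X = G°/H. The group H is connected because X is simply connected. The group Γ = N_{G°}(H)/H acts freely on X and commutes with G°. Its orbits are closed and homeomorphic to Γ.

Since Γ commutes with h, it preserves M, so Γ is compact. A nontrivial compact Lie group has an element of prime order. By Smith's fixed point theorem, such an element cannot act freely on ℝ^m. So Γ is trivial, and the equivariant map j sending x∈X to its stabilizer subalgebra is injective.

*M is a manifold.* By Theorem 2(3), j(M) is a minimal set for Ad Q. By Proposition 7(c), Ad Q° has finite index in Ad Q. So j(M) is a finite disjoint union of compact Q°-minimal sets. Being connected, it is Q°-minimal.

Let Q̄ be the identity component of the real Zariski closure of Ad Q°. Choose y∈j(M) whose Q̄-orbit has least dimension. Then j(M) lies in the closure of Q̄y, and by (B) it lies in Q̄y ≅ Q̄/Q̄_y itself.

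By (A), Ad Q° contains the commutator subgroup of Q̄, so (Ad Q°)Q̄_y is a subgroup. Let P be its closure. Then j(M), the closure of Q°y, is the manifold P/Q̄_y.

A compact manifold without boundary that has the ℤ/2-cohomology of a point is a point. So (a) applies, and A has a shrinkable neighbourhood. A power of f maps any given compact set into this neighbourhood, so all compact sets are shrinkable. Lemma 5 and Theorem 1 finish the proof.

**(c)** Take G to be the projective linear group. The map f fixes M, and by Theorem 2(1) its derivative on T_MY = 𝔤/𝔮 has spectral radius less than one. So 𝔮 contains the spectral subspace of Ad f for the eigenvalues of modulus at least one.

Split the underlying vector space according to the moduli of the eigenvalues of f. Choose a basis adapted to this splitting, in order of decreasing modulus. Then 𝔮 contains all strictly upper triangular matrices. The orbits of the corresponding unipotent group are the cells ℙⁱ∖ℙ^{i−1}. Its only nonempty closed invariant sets are therefore the ℙⁱ, and M is one of them.

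If A contains no line, then M is a point and (a) applies. Conversely, if F is hyperbolic near A, then A is shrinkable. It therefore contains no line, since all lines have the same diameter in the standard metric. ∎

## 7. Proof of Theorem 4

On I = [0,3] take the maps

a_j(x) = (2x+j)/3 (j = 0,1,2,3), b_i(x) = i + x/3 (i = 1,2), p(x) = x/(1+x).

Each maps I onto a proper subinterval. So none sends the pair of endpoints to itself, which is the non-antipodal condition of [1] for an interval.

Each map satisfies |f(x)−f(y)| ≤ ψ(|x−y|), where ψ(t) = max(2t/3, t/(1+t)). Since ψ is increasing and ψⁿ(3) → 0, the diameters of σ|n(I) tend to 0 uniformly. So there is a continuous coding map. It is onto because a₀(I)∪a₃(I) = I.

*Claim.* Every x = k/3ⁿ∈[1,2], with k an integer, equals w(i) for some i∈{1,2} and some word w of length n in the a_j.

This is clear for n = 0. For n ≥ 1, the point a_j⁻¹(x) = (3x−j)/2 lies in [1,2] exactly when j∈[3x−4, 3x−2]. That interval contains two consecutive members of {0,1,2,3}. Choose the one with j ≡ k (mod 2). Then a_j⁻¹(x)∈3^{−(n−1)}ℤ, and the claim follows by induction.

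The word w has slope (2/3)ⁿ, so [x, x+3⁻ⁿ] = w([i, i+2⁻ⁿ]). Put r = ⌊(2ⁿ−1)/3⌋. Since pʳ(t) = t/(1+rt),

b_i pʳ(I) = [i, i+1/(1+3r)] ⊃ [i, i+2⁻ⁿ].

Thus x and x+3⁻ⁿ both lie in the image of I under a single word of length at least r.

Suppose all seven maps were λ-contractions, λ<1, for a metric d inducing the usual topology. Then diam_d I is finite. Summing over the 3ⁿ consecutive grid intervals in [1,2] gives

d(1,2) ≤ 3ⁿ λ^{⌊(2ⁿ−1)/3⌋} diam_d I → 0,

a contradiction. ∎

## References

1. R. Atkins, M. F. Barnsley, A. Vince, D. C. Wilson, *A characterization of hyperbolic affine iterated function systems*, Topology Proc. 36 (2010), 189–211; arXiv:0908.1416.
2. T. Banakh, W. Kubiś, N. Novosad, M. Nowak, F. Strobin, *Contractive function systems, their attractors and metrization*, arXiv:1405.6289.
3. M. F. Barnsley, A. Vince, *The eigenvalue problem for linear and affine iterated function systems*, arXiv:1004.5040.
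4. M. F. Barnsley, A. Vince, *Real projective iterated function systems*, J. Geom. Anal. 22 (2012); arXiv:1003.3473.
5. J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009); arXiv:0808.3811.
6. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
7. A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
8. C. J. Braga Barros, L. A. B. San Martin, *Chain transitive sets for flows on flag bundles*, Forum Math. 19 (2007).
9. A. Kameyama, *Distances on topological self-similar sets*, Proc. Sympos. Pure Math. 72, Part 1 (2004), 117–129.
10. K. Leśniak, N. Snigireva, F. Strobin, A. Vince, *Highly non-contractive iterated function systems on Euclidean space can have an attractor*, J. Dynam. Differential Equations (2024), doi:10.1007/s10884-024-10367-6.
11. J. F. Selgrade, *Isolated invariant sets for flows on vector bundles*, Trans. Amer. Math. Soc. 203 (1975).
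12. A. Vince, *Möbius iterated function systems*, Trans. Amer. Math. Soc. 365 (2013), 491–509.
13. A. Zimmer, *Proper quasi-homogeneous domains in flag manifolds and geometric structures*, arXiv:1507.06921.
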